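\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\title{A short proof of Mohar's theorem on\\ median eigenvalues of bipartite subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\maketitle

\begin{abstract}
Mohar proved that, with the Heawood graph as the only exception, a connected bipartite graph of maximum degree at most three has its median eigenvalues in $[-1,1]$, and that the same holds for a positive fraction of the eigenvalues around the median. We give a short proof of both statements that uses only elementary linear algebra. It needs no list of configurations, no computation, and no classification of root systems or of graphs with least eigenvalue greater than $-2$.
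\end{abstract}

\section{Introduction}

In H\"uckel theory, the energies of the highest occupied and the lowest unoccupied orbital of a molecule are read off from the middle of the spectrum of its graph. This led Fowler and Pisanski \cite{FP} to the following parameter. If a graph $G$ has $n$ vertices and adjacency eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$, its \emph{HL-index} is
$$
  R(G)=\max\{|\lambda_h|,|\lambda_\ell|\},\qquad\text{where}\quad
  h=\lfloor\tfrac{n+1}{2}\rfloor,\quad \ell=\lceil\tfrac{n+1}{2}\rceil .
$$
The graphs of chemical interest are \emph{subcubic}, that is, all their degrees are at most $3$. They satisfy $R(G)\le\sqrt2$ \cite{M15}, with equality for the Heawood graph, the incidence graph of the Fano plane. Our purpose is to give a simple proof of the two main results of \cite{M16}.

\begin{theorem}[Mohar \cite{M16}]
\label{thm:median}
A bipartite subcubic graph $G$ has $R(G)=\sqrt2$ if it is a disjoint union of Heawood graphs, and $R(G)\le1$ otherwise.
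\end{theorem}

\begin{theorem}[Mohar \cite{M16}]
\label{thm:many}
For some absolute constant $\delta>0$ the following holds. If $G$ is a bipartite subcubic graph of order $n$ with no Heawood component, then $|\lambda_i|\le1$ whenever $(\frac12-\delta)n\le i\le(\frac12+\delta)n$.
\end{theorem}

The original proof combines interlacing with a long case analysis and with eigenvalue estimates for more than twenty particular graphs. The closest earlier work to ours is that of Mohar and Tayfeh-Rezaie \cite{MT}, who found a shorter proof of Theorem~\ref{thm:median} and extended it to every maximum degree. They observed that if $R(G)>1$ and $A$ is the adjacency matrix, then $A^2-I$ is positive definite, so the distance-two graph of $G$ has least eigenvalue greater than $-2$. They then applied the classification of such graphs, with its $573$ exceptions (Doob and Cvetkovi\'c \cite{DC}; see \cite[Theorem 2.3.20]{CRS}), which rests on the theory of root systems \cite{CGSS}. Their argument is global and does not give Theorem~\ref{thm:many}. Guo and Royle \cite{GR} and Huang and Jiang \cite{HJ} used the same matrix, together with \cite{CGSS}, to determine the subcubic graphs with no eigenvalue in $(-1,1)$. Acharya, Jeter and Jiang \cite{AJJ} treated non-bipartite graphs, quoting the main lemma of \cite{M16} for the bipartite case.

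We also start from $A^2-I$, but we replace the classification by one short induction, Lemma~\ref{lem:core}. A connected counterexample to Theorem~\ref{thm:median} is easily seen to be cubic and to have a claw or a diamond in its distance-two graph. The lemma then shows that a diagonal block of $A^2-I$ has determinant at most $4$. This is impossible, because all row sums of the block equal $8$. The same lemma rules out two claws or diamonds lying far apart, which gives Theorem~\ref{thm:many}.

Several ingredients are borrowed. The distance-two graph, observation (P) below, and the two singular configurations in Claim~1 appear in \cite{MT}. The passage from a local statement to Theorem~\ref{thm:many} by packing balls is from \cite{M16}. Lemma~\ref{lem:core} is a direct proof of properties that can also be read off from the list of root lattices containing $D_4$. Comparing the determinant of such a lattice with a row sum is a device that we recall from the theory of regular graphs with least eigenvalue at least $-2$ (for that theory, see \cite[Chapter 3]{BCN}). None of the results cited above is used in the proofs.

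\section{Positive sets and their determinants}

Throughout, $G$ is a bipartite subcubic graph of order $n$ with adjacency matrix $A$. We identify each vertex with its standard basis vector, and for $X\subseteq V(G)$ we write $\RR^X$ for the span of $X$. Put
$$
  \ip{x}{y}=x^{T}(A^2-I)y \qquad\text{and}\qquad q(x)=\ip{x}{x}.
$$
For a vertex $v$ we have $q(v)=\deg v-1$, and for distinct vertices $u,v$ the number $\ip{u}{v}$ counts their common neighbors.

Call $X$ \emph{positive} if $q(x)>0$ for all nonzero $x\in\RR^X$. Then $\RR^X$ is a Euclidean space under $\ip{\cdot}{\cdot}$, and orthogonality will always refer to this form. The determinant of the Gram matrix $(\ip{u}{v})_{u,v\in X}$ is a positive integer, denoted by $\det X$. The inequalities $q(v)>0$ and $q(u-v)=\deg u+\deg v-2-2\ip{u}{v}>0$ give:
\begin{itemize}
\item[(P)] Every vertex of a positive set has degree at least $2$. Two distinct vertices of a positive set have at most one common neighbor, and if they have one, then at least one of the two has degree $3$.
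\end{itemize}

Sets that fail to be positive produce small eigenvalues.

\begin{lemma}
\label{lem:count}
If $G$ has $k$ non-positive sets at pairwise distance at least $3$, then $|\lambda_i|\le1$ whenever $\frac{n-k}{2}<i\le\frac{n+k}{2}$.
\end{lemma}

\begin{proof}
On each set choose a nonzero vector with $q\le0$. These vectors have disjoint supports and are pairwise orthogonal, so they span a $k$-dimensional space on which $q\le0$. On the span of the eigenvectors with $|\lambda|>1$, the form $q$ is positive definite. Hence at most $n-k$ eigenvalues lie outside $[-1,1]$. The spectrum of a bipartite graph is symmetric about $0$, so at most $\frac{n-k}{2}$ of them lie on each side.
\end{proof}

Let $H$ be the graph on $V(G)$ in which distinct vertices $u,v$ are adjacent, written $u\sim v$, if they have a common neighbor in $G$. It has maximum degree at most $6$. Its subgraph induced on $X$ is denoted by $H(X)$. Degrees, neighbors and distances refer to $G$ unless $H$ is mentioned. A \emph{core} is a set of four vertices that induces in $H$ either a \emph{claw} ($K_{1,3}$) or a \emph{diamond} ($K_4$ minus an edge).

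\begin{lemma}
\label{lem:core}
Let $X$ be a positive set of vertices of degree $3$. If $H(X)$ is connected and $X$ contains a core, then
\begin{itemize}
\item[\rm(a)] $\det X\le4$, and
\item[\rm(b)] $q(y)\ge1$ for every nonzero $y\in\RR^X$ such that $\ip{y}{v}$ is an integer for all $v\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|X|$. Suppose first that $X=\{u,a,b,c\}$ is a core, labeled so that $u\sim a,b,c$ and $a\not\sim b$. Put $r_1=a$ and $r_2=b$, and put $r_3=c$ for a claw and $r_3=u-c$ for a diamond. By (P), in both cases $r_1,r_2,r_3$ are pairwise orthogonal, with $q(r_i)=2$ and $\ip{u}{r_i}=1$. So $r_4=2u-r_1-r_2-r_3$ is orthogonal to them, and $q(r_4)=2$. The change of basis from $X$ to $r_1,\dots,r_4$ has determinant $\pm2$, whence $\det X=2^4/4=4$. For $y$ as in (b), the integers $\ip{y}{r_i}$ are not all zero and have the even sum $2\ip{y}{u}$. Therefore $q(y)=\frac12\sum_i\ip{y}{r_i}^2\ge1$.

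Now let $|X|>4$. Fix a core in $X$, and let $z$ be a vertex farthest from it in $H(X)$. Then $X'=X\setminus\{z\}$ satisfies the hypotheses of the lemma. Write $z=p+t$, where $p\in\RR^{X'}$ and $t$ is orthogonal to $\RR^{X'}$. The numbers $\ip{p}{v}=\ip{z}{v}$, $v\in X'$, are integers, and they are not all zero since $H(X)$ is connected. By induction $q(p)\ge1$, so
$$
  q(t)=2-q(p)\le1 \qquad\text{and}\qquad \det X=q(t)\det X'\le4 .
$$
Let $y$ be as in (b), and let $y'$ be its orthogonal projection on $\RR^{X'}$. If $y'\ne0$, then $q(y)\ge q(y')\ge1$ by induction. Otherwise $y$ is a nonzero multiple of $t$, so $\ip{y}{t}=\ip{y}{z}$ is a nonzero integer and $q(y)=\ip{y}{t}^2/q(t)\ge1$.
\end{proof}

\section{Breaking positivity}

Let $B_r(v)$ be the set of vertices within distance $r$ of $v$. It has fewer than $3\cdot2^r$ elements. Both theorems are consequences of the following local statement.

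\begin{lemma}
\label{lem:local}
If the component of $G$ containing a vertex $v_0$ is not the Heawood graph, then $B_{20}(v_0)$ is not positive.
\end{lemma}

We deduce the theorems first and prove the lemma afterwards.

\begin{proof}[Proof of Theorems \ref{thm:median} and \ref{thm:many}]
The Heawood graph has simple eigenvalues $\pm3$, and eigenvalues $\pm\sqrt2$ of multiplicity six each. So a disjoint union of its copies has $R(G)=\sqrt2$. For any other $G$, Lemma~\ref{lem:local} supplies a non-positive set, and Lemma~\ref{lem:count} with $k=1$ gives $|\lambda_\ell|=|\lambda_h|\le1$.

If $G$ has no Heawood component, choose a maximal set of vertices at pairwise distance at least $43$, and let $k$ be its size. The balls of radius $42$ around these vertices cover $G$, so $k>2^{-44}n$. The balls of radius $20$ around them are non-positive and at pairwise distance at least $3$. Lemma~\ref{lem:count} now gives Theorem~\ref{thm:many} with $\delta=2^{-45}$.
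\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
We may take $G$ to be connected. Write $B_r=B_r(v_0)$, and suppose that $B_{20}$ is positive. Every vertex named below lies in $B_{20}$, so (P) applies to it. In particular, no $4$-cycle passes through these vertices only.

\medskip

\emph{Claim 1. All vertices of $B_{16}$ have degree $3$.}
Suppose that $v\in B_{16}$ has just two neighbors $x,y$. By (P), one of them, say $x$, has three neighbors $v,a_1,a_2$, and $y$ has a neighbor $b\ne v$. Again by (P), the vertices $a_1,a_2,b$ are distinct and have degree $3$. For $i=1,2$,
$$
  0<q(2v-a_i-b)=2\ip{a_i}{b},
$$
so $a_i$ and $b$ have a common neighbor $y_i$. As there is no $4$-cycle, $x,y,y_1,y_2$ are distinct. Since $y_1$ and $y_2$ share the neighbor $b$, one of them, say $y_1$, has degree $3$. Its third neighbor $z$ is adjacent to neither $x$ nor $y$, for this would close a $4$-cycle. Thus $z\ne v$ and $\ip{z}{v}=0$, and
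$$
  q(2v-a_1-b+z)=2+q(z)-4\le0 .
$$
This contradiction proves the claim.

\medskip

\emph{Claim 2. Every vertex of $B_{12}$ lies in a core.}
Suppose that $v\in B_{12}$ lies in no core. By Claim~1, all vertices of $B_4(v)$ have degree $3$. Each of the three neighbors of $v$ has a pair of further neighbors. These pairs $P_1,P_2,P_3$ are disjoint edges of $H$, and their union $L$ is the neighborhood of $v$ in $H$.

As $v$ is not the center of a claw, we may assume that $a\sim b$ for some $a\in P_1$ and $b\in P_2$. The common neighbor of $a$ and $b$ has a third neighbor $z$, and $z\notin P_1\cup P_2\cup\{v\}$ since there is no $4$-cycle. The set $\{v,a,b,z\}$ is not a diamond, so $z\sim v$, which means that $z\in P_3$. Hence $H(L)$ is connected. It has no induced path on three vertices, because such a path would form a diamond with $v$. So $H(L)$ is complete.

The clique $L\cup\{v\}$ has seven vertices, so it is a component of $H$, that is, a whole color class of $G$. Thus $G$ is cubic, and any two of these seven vertices have exactly one common neighbor. This makes $G$ the incidence graph of the Fano plane, contrary to our hypothesis.

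\medskip

Let $U$ be the color class of $v_0$. The graph $H(U)$ is connected, and its distances are half of those in $G$. There are two cases.

\medskip

\emph{Case 1. No vertex is at distance $12$ from $v_0$.}
Then $V(G)=B_{11}$, so $G$ is cubic and $U$ is positive. By Claim~2, $U$ contains a core, and Lemma~\ref{lem:core}(a) gives $0<\det U\le4$. But every row of the Gram matrix of $U$ has sum $3^2-1=8$. Adding all other columns to the first one shows that $8$ divides $\det U$, a contradiction.

\medskip

\emph{Case 2. Some vertex $v_6$ is at distance $12$ from $v_0$.}
Let $v_0v_1\dots v_6$ be a shortest path in $H$. By Claim~2 there are cores $C\ni v_0$ and $C'\ni v_6$. Put
$$
  X=C\cup\{v_1,v_2\}\subseteq B_4(v_0),\qquad X'=C'\cup\{v_4,v_5\}\subseteq B_4(v_6).
$$
Both sets lie in $B_{16}$ and satisfy the hypotheses of Lemma~\ref{lem:core}. Neither contains $v_3$, and they are at distance at least $4$, so $\RR^X$ is orthogonal to $\RR^{X'}$. Let $p$ and $p'$ be the orthogonal projections of $v_3$ on these two spaces. They are nonzero because $v_2\sim v_3\sim v_4$, and they have integer inner products with the vertices of $X$ and $X'$, respectively. By Lemma~\ref{lem:core}(b), the nonzero vector $v_3-p-p'$ satisfies
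$$
  q(v_3-p-p')=2-q(p)-q(p')\le0 .
$$
This last contradiction proves the lemma.
\end{proof}

Case 2 is needed only for Theorem~\ref{thm:many}. If $R(G)>1$, then all of $V(G)$ is positive, and the argument of Case~1 applies whatever the diameter is.

The constant can be improved by packing smaller sets. In a component with at least $3\cdot2^{11}$ vertices, every $v_0$ falls under Case~2, and the proof then uses the positivity only of sets with at most $13$ vertices. Take a maximal family of non-positive sets of at most this size at pairwise distance at least $3$. Every vertex of the component is within distance $22$ of a member, so the family has more than one member per $13\cdot3\cdot2^{22}<2^{28}$ vertices. Each smaller component is itself a non-positive set. Lemma~\ref{lem:count} therefore gives $\delta=2^{-29}$, whereas the proof in \cite{M16} gives $2^{-41}$.

\begin{thebibliography}{99}

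\bibitem{AJJ} H.~Acharya, B.~Jeter, Z.~Jiang, Median eigenvalues of subcubic graphs, arXiv:2502.13139.

\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen, A.~Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{CGSS} P.~J.~Cameron, J.~M.~Goethals, J.~J.~Seidel, E.~E.~Shult, Line graphs, root systems, and elliptic geometry, J.~Algebra 43 (1976) 305--327.

\bibitem{CRS} D.~Cvetkovi\'c, P.~Rowlinson, S.~Simi\'c, \emph{Spectral Generalizations of Line Graphs}, Cambridge University Press, 2004.

\bibitem{DC} M.~Doob, D.~Cvetkovi\'c, On spectral characterizations and embeddings of graphs, Linear Algebra Appl.\ 27 (1979) 17--26.

\bibitem{FP} P.~W.~Fowler, T.~Pisanski, HOMO-LUMO maps for chemical graphs, MATCH Commun.\ Math.\ Comput.\ Chem.\ 64 (2010) 373--390.

\bibitem{GR} K.~Guo, G.~F.~Royle, Cubic graphs with no eigenvalues in the interval $(-1,1)$, arXiv:2409.02678.

\bibitem{HJ} S.~Huang, Z.~Jiang, Subcubic graphs without eigenvalues in $(-1,1)$, arXiv:2601.01482.

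\bibitem{M15} B.~Mohar, Median eigenvalues and the HOMO-LUMO index of graphs, J.~Combin.\ Theory Ser.~B 112 (2015) 78--92.

\bibitem{M16} B.~Mohar, Median eigenvalues of bipartite subcubic graphs, Combin.\ Probab.\ Comput.\ 25 (2016) 768--790; arXiv:1309.7395.

\bibitem{MT} B.~Mohar, B.~Tayfeh-Rezaie, Median eigenvalues of bipartite graphs, J.~Algebraic Combin.\ 41 (2015) 899--909; arXiv:1312.2613.

\end{thebibliography}

\end{document}
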